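# The Births of Complex Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson, Knuth, Łuczak, and Pittel proved that, with probability approaching $5\pi/18$, an evolving random graph or multigraph never has two components with more edges than vertices at the same time. We give a short elementary proof. The process is stopped at a given excess, and a symmetry reduces its past to that of a random cubic multigraph whose edges arrive in random order. No generating functions or estimates of component sizes are needed, nor even the location of the phase transition. The argument also gives the limit law of the whole sequence of configurations of complex components. This limit has the transition probabilities found by those authors, but it is not a Markov chain, contrary to one of their theorems.

## 0. Introduction.

A component of a graph is *complex* if it has more edges than vertices. When edges are added at random to $n$ isolated vertices, the first complex component appears near the phase transition discovered by Erdős and Rényi [6]. Usually it never meets a rival. Janson [7] showed by the method of moments that the number of complex components ever created has a limiting distribution, and that the chance of there being only one tends to about $0.87$. Janson, Knuth, Łuczak, and Pittel [8, Theorem 15] found the exact limit, $5\pi/18$, for both graphs and multigraphs.

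Their proof is the only derivation of this constant known to us. It uses generating functions for complex multigraphs, contour integrals that are uniform across the critical window, and a separate study of unicyclic components after that window has been passed. We shall replace all of this by four short lemmas. The idea is to measure progress only by the excess of edges over vertices, and to ask at each stage where the *last* edge of the kernel lies. One count of matchings on six points then gives both the factors of the limiting product and a bound on its tail that holds for every $n$.

Several of the ingredients are old. Random multigraphs were represented as random words by Bollobás and Frieze [4], and the pairing model is due to Bender and Canfield [2] and Bollobás [3]. Kernels were used by Wright [11] for enumeration and by Łuczak [9] for random graphs. The uniformity of the core at a fixed time is a standard tool; see Cain and Wormald [5]. Critical kernels are known to be cubic [8, 10], and Addario-Berry and Sen [1] have exploited the resulting link with random cubic multigraphs to study minimal spanning trees. Closest to our argument is [8, §17], where it is observed that the order of completion of the kernel edges is uniform and determines the past. The division of the proof into finitely many steps and a tail also comes from [8]. What we add is that this symmetry, used at a stopping time, can do the entire job. No result of these papers is assumed below.

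Section 1 fixes the terminology, and sections 2–5 prove the $5\pi/18$ theorem, together with the limiting distribution of the number of complex components created. A reader who wants only that theorem can stop there. Sections 6 and 7 concern the more general Theorem 16 of [8], which says that the whole evolution converges to a Markov chain. We prove the convergence and recover the transition probabilities, but we show that the Markov property is false. The results of [8] about a fixed number of edges, and its error terms, are not treated here.

## 1. Words and multigraphs.

A word $v_1v_2v_3\ldots$ describes an evolving multigraph, in which edge $t$ joins $v_{2t-1}$ to $v_{2t}$. The positions $2t-1$ and $2t$ are the *half-edges* of this edge. The *multigraph process* is obtained when the letters are independent and uniform on $\{1,\ldots,n\}$; we write $M_t$ for the multigraph formed by its first $t$ edges. Discarding loops and repetitions from $M_t$ leaves a graph $G_t$. Apart from pauses, $G_0,G_1,\ldots$ is the *graph process*, in which the $\binom n2$ possible edges arrive in random order.

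The *excess* of a component is its number of edges minus its number of vertices. The *configuration* of a multigraph is the multiset of excesses of its complex components, written for example as $\langle1,2\rangle$, and the excess of the multigraph is the sum of these parts. The configuration is unaffected by subdividing edges, attaching trees, or adding components that are not complex.

A new edge with an end in a tree component does not change the configuration. Any other new edge raises the excess by exactly 1. So an evolving multigraph has just one configuration $X_r$ while its excess is $r$, and we call $X_0,X_1,\ldots$ its *history*.

Step $r$ is a *birth* if the edge that raises the excess to $r$ finds itself in a component of excess 1. This happens precisely when $X_r$ has more parts than $X_{r-1}$. Let $I_r$ be the indicator of this event, and let $N=\sum_r I_r$. Step 1 is always a birth, and there is at least one complex component ever after. Hence two complex components never coexist if and only if $N=1$.

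We also need words that are uniformly random subject to each letter $x$ occurring a prescribed number $d(x)$ of times. To generate one, give $d(x)$ *slots* to each vertex $x$ and list all the slots in random order. The edges then form a uniformly random perfect matching of the slots, and their order and directions are uniform and independent of that matching. We call this a *random pairing*. The random pairing with $2r$ vertices of degree 3 will be denoted by $Q_r$.

## 2. Rewiring the core.

The *core* of a multigraph is what remains when vertices of degree at most 1 are repeatedly deleted. The edges outside the core form a forest, each tree of which contains at most one core vertex. The number of core edges minus the number of core vertices is the excess.

Fix $r\ge1$, and let $m$ be the last time at which the multigraph process has excess $r$. We have $m\le n+r$, because $M_t$ has excess at least $t-n$. Let $S$ and $H$ be the sets of vertices and half-edges of the core of $M_m$.

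**Lemma 1.** *Given $m$, $S$, $H$, and the letters $v_i$ with $i\le2m+2$ and $i\notin H$, the map $i\mapsto v_i$ is uniformly distributed over all maps $H\to S$ that take every value at least twice.*

*Proof.* The time $m$ is characterized by two conditions: $M_m$ has excess $r$, and neither $v_{2m+1}$ nor $v_{2m+2}$ lies in a tree component of $M_m$. Replace the letters on $H$ by any map of the stated kind. The forest outside the core is untouched, so the new core again has vertices $S$ and half-edges $H$. The excess is still $\frac12|H|-|S|=r$, and the tree components are still the trees of the forest that miss $S$. Thus all the given data are unchanged. And all words of length $2m+2$ are equally likely. ∎

**Lemma 2.** *For fixed $r$, with probability tending to 1 as $n\to\infty$, the core of $M_m$ has maximum degree 3 and no complex component of $M_m$ contains a loop or a repeated edge.*

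*Proof.* Let $\ell=|S|$. If $\ell=j$, some $j$ vertices span at least $j+1$ of the first $n+r$ edges. For fixed $j$ this has probability at most
$$n^j(n+r)^{j+1}(j/n)^{2j+2}=O(1/n).$$
So $\ell\to\infty$ in probability, and it suffices to bound the conditional probability of failure, given $\ell$, by $O(1/\ell)$.

Write the core degrees as $2+a_x$, where $a_x\ge0$ and $\sum_{x\in S}a_x=2r$. By Lemma 1, the probability of the vector $(a_x)$ is proportional to $\prod_x 2/(2+a_x)!$. The $\binom{\ell}{2r}$ vectors of zeros and ones have weight $3^{-2r}$ each. The others have weight at most 1, and their number is
$$\binom{\ell+2r-1}{2r}-\binom{\ell}{2r}=O(\ell^{2r-1}).$$
Hence a degree above 3 occurs with probability $O(1/\ell)$.

Now fix degrees that are all at most 3. The core is then a random pairing of $2\ell+2r$ slots. A cycle of length 1 or 2 in a complex component must pass through one of the $2r$ vertices of degree 3, for otherwise it would be a whole component of the core. Two given slots of a vertex are matched to each other with probability $1/(2\ell+2r-1)$, and to two slots of one other vertex with probability at most $2/(2\ell+2r-3)$. Only $6r$ pairs of slots need to be considered, so the total is again $O(1/\ell)$. ∎

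## 3. The kernel as a word.

Cut the core of $M_m$ at its *branch vertices*, those of core degree at least 3. It falls into paths, which we call *chains*, and possibly some cycles that contain no branch vertex. Each chain has two terminal half-edges, and every core half-edge at a branch vertex is terminal for exactly one chain.

Number the chains $1,\ldots,\mu$ in the order in which the process completed them, and let $h_{2j-1}<h_{2j}$ be the terminal half-edges of chain $j$. The word
$$K_r=v_{h_1}v_{h_2}\ldots v_{h_{2\mu}}$$
describes the *kernel* of $M_m$, with an ordering of its edges. All its degrees are at least 3. Its excess is $r$, so $\mu\ge r+1$.

**Lemma 3.** *The history of $K_r$ is the history $X_0,\ldots,X_r$ of the multigraph process. Given its degrees, $K_r$ is a random pairing.*

*Proof.* Suppose that exactly $j$ chains are complete at time $t\le m$. An incomplete chain contributes only dangling or isolated paths. Therefore $M_t$ arises from the first $j$ edges of $K_r$ by subdividing edges, attaching trees, and adding components that are not complex. The two multigraphs have the same configuration, and $j$ takes every value from 0 to $\mu$ as $t$ increases. This proves the first statement.

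For the second, condition on the data of Lemma 1, on the core degrees, and on the two half-edges at each core vertex of degree 2. This determines the chains as sets of edges, hence also the list $h_1,\ldots,h_{2\mu}$. By Lemma 1, all arrangements of the branch vertices in these positions, with the prescribed multiplicities, remain equally likely. ∎

Lemma 2 says that $K_r$ is cubic with probability tending to 1, in which case it has $2r$ vertices. Consequently, for each fixed $r$,
$$(X_0,\ldots,X_r)\ \text{converges in distribution to the history of }Q_r.\tag{3.1}$$

## 4. The last edge.

One calculation is all that we need.

**Lemma 4.** *In a random pairing with $\mu\ge3$ edges and all degrees at least 3, the last edge raises the excess. It produces a birth with probability at most*
$$\frac5{(2\mu-1)(2\mu-5)},$$
*with equality if all degrees are 3.*

*Proof.* Before the last edge is added, any component with $k$ vertices has degree sum at least $3k-2$, so it is not a tree. Hence the last edge raises the excess. It produces a birth exactly when its component has excess 1, that is, when this component consists of one vertex of degree 4 or two vertices of degree 3.

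Condition on the last slot, which is independent of the matching, and let $x$ be its vertex. If $d(x)\ge5$, there is no birth. If $d(x)=4$, the probability is $3/\bigl((2\mu-1)(2\mu-3)\bigr)$, which is below the stated bound.

If $d(x)=3$, there are at most $(2\mu-3)/3$ choices for the other vertex, and exactly that many in the cubic case. The six slots can be matched in 15 ways, all of which join the two vertices because 3 is odd. Each way occurs with probability $1/\bigl((2\mu-1)(2\mu-3)(2\mu-5)\bigr)$, and these events are disjoint. Multiplying the three numbers completes the proof. ∎

Taking $\mu=3r$, we find that step $r$ of $Q_r$ is a birth with probability
$$p_r=\frac5{(6r-1)(6r-5)}.\tag{4.1}$$
But Lemma 4 also applies to $K_r$, cubic or not. Since $\mu\ge r+1$, the multigraph process satisfies, for all $n$ and all $R\ge1$,
$$\Pr(I_r=1\text{ for some }r>R)\le\sum_{r>R}\frac5{(2r+1)(2r-3)}=\frac{5R}{4R^2-1}\le\frac2R.\tag{4.2}$$

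## 5. Counting the births.

We can now put the pieces together.

**Theorem 1.** *In both the graph process and the multigraph process, the number of births converges in distribution to $\sum_{r\ge1}B_r$, where the $B_r$ are independent Bernoulli variables with means $p_r$. In particular, the probability that two complex components never coexist approaches $5\pi/18$.*

*Proof.* Let $\lambda_r$ be the law of $(I_1,\ldots,I_r)$ in $Q_r$. By (3.1) it is also the limit law of these indicators in the multigraph process. Therefore the first $r-1$ coordinates of $\lambda_r$ have law $\lambda_{r-1}$.

Suppose that $I_r=1$ in $Q_r$, so that the last edge lies in a component with two vertices. Given those vertices and the positions of their six slots, the rest of the word is a copy of $Q_{r-1}$. The small component is not complex until the very last edge arrives, so $I_1,\ldots,I_{r-1}$ are the indicators of that copy. Thus their law, given $I_r=1$, is again $\lambda_{r-1}$. This means that $I_r$ is independent of its predecessors. By induction and (4.1), $\lambda_r$ is the law of $(B_1,\ldots,B_r)$.

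According to (4.2), $N$ differs from $I_1+\cdots+I_R$ with probability at most $2/R$. Letting $n\to\infty$ and then $R\to\infty$ proves the first assertion for multigraphs.

Let $N'$ be the number of births in the graph process. The components of $G_t$ and $M_t$ have the same vertex sets, and a component that is complex in $G_t$ is complex in $M_t$. The components born in the graph process, each taken at its moment of birth, are pairwise disjoint. Each of them therefore contains its own birth edge of the multigraph process, and $N'\le N$.

On the other hand, if the event of Lemma 2 holds for $r=R$, the two processes have identical complex components as long as the multigraph has excess at most $R$. Then $N'\ge I_1+\cdots+I_R$. Hence $\Pr(N'\ne N)\le2/R+o(1)$ for every $R$, and $N'$ has the same limit as $N$.

Finally $p_1=1$, so Euler's product for the sine gives
$$\lim_{n\to\infty}\Pr(N=1)=\prod_{k\ge1}(1-p_{k+1})=\prod_{k\ge1}\frac{6k}{6k+1}\cdot\frac{6k+6}{6k+5}$$
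$$=\frac56\prod_{k\ge1}\Bigl(1-\frac1{36k^2}\Bigr)^{-1}=\frac56\cdot\frac{\pi/6}{\sin(\pi/6)}=\frac{5\pi}{18}.\qquad\text{∎}$$

## 6. The limiting history.

Relation (3.1) tells us about more than births. It shows that the histories of $Q_1,Q_2,\ldots$ have consistent distributions. By Kolmogorov's extension theorem there is a random sequence $Y=(Y_0,Y_1,\ldots)$ such that $(Y_0,\ldots,Y_r)$ is distributed as the history of $Q_r$ for every $r$. The history of the graph process is finite; let us continue it by putting $X_r=\langle r\rangle$ for all larger $r$.

**Theorem 2.** *The history of the graph process and the history of the multigraph process both converge to $Y$ in total variation.*

*Proof.* A component of $Q_R$ has an even number of vertices. So $Q_R$ is disconnected with probability at most
$$\sum_{j=1}^{R-1}\binom{2R}{2j}\frac{(6j-1)!!\,(6R-6j-1)!!}{(6R-1)!!}
=\sum_{j=1}^{R-1}\frac{\binom{2R}{2j}\binom{3R}{3j}}{\binom{6R}{6j}}
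\le\sum_{j=1}^{R-1}\binom Rj^{-1}\le\frac4R,$$
where we have used $\binom{6R}{6j}\ge\binom Rj\binom{2R}{2j}\binom{3R}{3j}$.

Call a history *settled* if its $r$th term is $\langle r\rangle$ for all $r\ge R$. This is the case if its $R$th term is $\langle R\rangle$ and there are no later births. By (3.1), (4.1), and (4.2), both $Y$ and the multigraph history are settled with probability at least $1-6/R-o(1)$. A settled history is determined by its terms up to index $R$, and these range over a finite set. Hence (3.1) bounds the total variation distance by $O(1/R)+o(1)$, for every $R$.

Suppose that the multigraph history is settled and that the event of Lemma 2 holds for $r=R$. Then the graph has the same history up to step $R$. Afterwards it has at least one complex component, and no more than the multigraph has. So the two histories coincide. ∎

**Corollary.** *In both processes, the largest number of complex components ever present at one time converges in distribution to the largest number of parts in any $Y_r$.* ∎

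The transition probabilities of [8, Theorem 9] can also be read off from $Q_r$. The following proof is a finite version of the half-edge construction in [8, §20].

**Theorem 3.** *Given $Y_r$, the configuration $Y_{r+1}$ arises by one of the following moves, each with probability equal to its weight divided by $(6r+1)(6r+5)$.*

| Move | Weight |
|---|---|
| a new part $1$ appears | $5$ |
| a specified part $j$ becomes $j+1$ | $36j(j+1)$ |
| two specified parts $j$ and $k$ merge into $j+k+1$ | $72jk$ |

*Proof.* Let $s$ be the last slot of $Q_{r+1}$, at vertex $x$. Detach the last edge from $s$ and let it end at a new leaf instead. Then eliminate $x$: if its two remaining slots form a loop, discard the loop, and otherwise splice their two edges together. The leaf is now joined to a slot $s'$ of some vertex $x'$. Delete the leaf with its edge, and eliminate $x'$ in the same way. The result is a cubic matching $P$ on $2r$ vertices. It has the same configuration as $Q_{r+1}$ without its last edge, namely $Y_r$.

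Given $s$, $s'$, and $P$, we can reverse these steps in exactly $(6r+1)(6r+5)$ ways. First $x'$, carrying the leaf, is placed on one of the $6r$ directed edges of $P$ or on a new loop. Then $x$ is placed on one of the $6r+4$ directed edges now present or on a new loop, and the leaf is identified with $x$. Different choices give different matchings, so all are equally likely.

A component of $P$ with excess $j$ has $6j$ directed edges, and the first insertion adds four to the component it affects. A birth therefore occurs in $1\cdot(4+1)$ ways. A specified part $j$ grows in $6j(6j+4)+2\cdot6j$ ways, the second term counting the cases where one of $x,x'$ goes on a new loop. Two specified parts merge in $2\cdot6j\cdot6k$ ways. ∎

## 7. A process with memory.

Theorems 10 and 16 of [8] assert that the limiting history is the Markov chain with the transition probabilities just computed. In a Markov chain, $Y_2$ and $Y_4$ would be independent given $Y_3$. They are not.

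**Theorem 4.** *The sequence $Y$ is not a Markov chain. In fact*
$$\Pr\bigl(Y_2=\langle2\rangle\bigm|Y_3=\langle1,2\rangle\bigr)=\frac13,$$
$$\Pr\bigl(Y_2=\langle2\rangle\bigm|Y_3=\langle1,2\rangle,\ Y_4=\langle2,2\rangle\bigr)=\frac{24}{55}.$$

*Proof.* In any multigraph with ordered edges, the excess reaches its final value at the latest edge in the cores of the complex components. Indeed, these cores account for all of the excess. And deleting any of their edges lowers it, since a connected multigraph of minimum degree at least 2, other than a cycle, cannot acquire a tree component by losing one edge.

If $Q_3$ has configuration $\langle1,2\rangle$, its components have 3 and 6 edges. We have $Y_2=\langle2\rangle$ exactly when the last edge is in the smaller component. This gives the first formula.

Now suppose that $Q_4$ has configuration $\langle2,2\rangle$, which forces $Y_3=\langle1,2\rangle$. Let $A$ be the component containing the last edge $e$, and let $k$ be the number of edges in the core of the complex component of $A-e$. Given the matching and the last slot, the other eleven edges are in random order. So the edge that raises the excess from 2 to 3 is uniformly distributed over those $k$ edges and the 6 edges outside $A$. We have $Y_2=\langle2\rangle$ exactly when it is one of the former, and this has probability $k/(k+6)$.

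In the proof of Theorem 3, there are 72 equally likely ways to turn the part 1 into a part 2. In $6\cdot8=48$ of them, both $x'$ and $x$ subdivide the three original edges of that component, and $k=5$. In the other 24 only one of them does, and $k=4$. The second probability is therefore
$$\frac23\cdot\frac5{11}+\frac13\cdot\frac4{10}=\frac{24}{55}.\qquad\text{∎}$$

In the notation of [8], this says that a process which has followed the path $[0,1]\to[1,1]$ goes next to $[0,2]$ with limiting probability
$$\frac{72}{437}\cdot\frac{24/55}{1/3}\approx0.216,$$
whereas the Markov chain would give $\frac{72}{437}\approx0.165$.

The gap in [8, §17] can be located. The argument there shows that prescribing the history multiplies the generating function of a kernel by a constant. This preserves the distribution of the total size of the complex part, but it need not preserve the way in which that size is shared among the components. Births are insensitive to this sharing, as Theorem 1 confirms. Thus Theorem 15 of [8] and both corollaries following its Theorem 16 are correct as stated, while Theorem 16 becomes correct when its Markov chain is replaced by $Y$. We have not found this correction in the literature.

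## 8. Open problems.

Our proof uses nothing about the size of the core except that it tends to infinity. Can an equally simple argument show that the probability in Theorem 1 converges at a polynomial rate?

Theorem 2 reduces every question about the limiting history to a question about $Q_r$. It would be pleasant to find, in this way, a closed form for the limiting probability that three complex components never coexist.

## Bibliography

[1] L. Addario-Berry and S. Sen, "Geometry of the minimal spanning tree of a random 3-regular graph," arXiv:1810.03802.

[2] E. A. Bender and E. R. Canfield, "The asymptotic number of labeled graphs with given degree sequences," *Journal of Combinatorial Theory* **A24** (1978), 296–307.

[3] B. Bollobás, "A probabilistic proof of an asymptotic formula for the number of labelled regular graphs," *European Journal of Combinatorics* **1** (1980), 311–316.

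[4] B. Bollobás and A. Frieze, "On matchings and Hamiltonian cycles in random graphs," *Annals of Discrete Mathematics* **28** (1985), 23–46.

[5] J. Cain and N. Wormald, "Encores on cores," *Electronic Journal of Combinatorics* **13** (2006), R81.

[6] P. Erdős and A. Rényi, "On the evolution of random graphs," *A Magyar Tudományos Akadémia Matematikai Kutató Intézetének Közleményei* **5** (1960), 17–61.

[7] S. Janson, "Multicyclic components in a random graph process," *Random Structures and Algorithms* **4** (1993), 71–84.

[8] S. Janson, D. E. Knuth, T. Łuczak, and B. Pittel, "The birth of the giant component," *Random Structures and Algorithms* **4** (1993), 233–358. Section and theorem numbers refer to arXiv:math/9310236.

[9] T. Łuczak, "Cycles in a random graph near the critical point," *Random Structures and Algorithms* **2** (1991), 421–439.

[10] T. Łuczak, B. Pittel, and J. C. Wierman, "The structure of a random graph at the point of the phase transition," *Transactions of the American Mathematical Society* **341** (1994), 721–748.

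[11] E. M. Wright, "The number of connected sparsely edged graphs," *Journal of Graph Theory* **1** (1977), 317–330.
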